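# A first-moment proof of uniform convergence and bounded variation for sieved random iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marynych and Molchanov proved that sieved backward iterations of random Lipschitz maps converge uniformly over Vapnik–Chervonenkis (VC) classes, and that the limiting process on the half-line is càdlàg with locally finite total variation. We derive both results from one union bound over the subwords that the sieve can retain. On the half-line the bound is a binomial generating function. For VC classes it follows from an exchange identity. The proofs use no law of large numbers, martingales or truncation. They need weaker moment assumptions and give exponential rates.

## 1. Setting and results

Let $f_1,f_2,\dots$ be i.i.d. random Lipschitz maps of $\mathbb R$, and fix $z_0\in\mathbb R$. Write $L_k$ for the Lipschitz constant of $f_k$, and put $Q_k=|f_k(z_0)-z_0|$. Let $U_1,U_2,\dots$ be i.i.d. points of a measurable space $X$, with law $\pi$, independent of the maps. All probability spaces are completed, and $0^0=1$.

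For measurable $A\subset X$, the *sieved iterations* are $\zeta_0(A)=z_0$ and
$$
\zeta_n(A)=f_{1,A}\circ\cdots\circ f_{n,A}(z_0),\qquad 
f_{k,A}=\begin{cases}f_k,&U_k\in A,\\ \mathrm{Id},&U_k\notin A.\end{cases}
$$
We write $\zeta(A)=\lim_n\zeta_n(A)$ when the limit exists.

The process $(\zeta(x))_{x>0}$ of [MM] is built from a unit-rate Poisson process $\{(t_i,x_i)\}$ on $\mathbb R_+^2$, marked by independent copies of $f_1$. One composes the marks with $x_i\le x$ in order of increasing $t_i$. Listing the atoms with $x_i\le b$ in this order gives the model above, with $\pi$ uniform on $X=[0,b]$. Then $\zeta(x)=\zeta([0,x])$ for all $x\le b$. In this case we write $\zeta_n(x)=\zeta_n([0,x])$.

### Known results

Marynych and Molchanov [MM] assume
$$
\mathbf EL_1<\infty,\qquad \mathbf E\log L_1<0,\qquad \mathbf EQ_1<\infty. \tag{1}
$$
For a single set $A$ of positive measure, convergence is then classical [DF]. Their main results, in the numbering of the arXiv version, are as follows.

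* **Path regularity** (Proposition 5.3 and Theorem 5.4). Almost surely, $(\zeta(x))_{x>0}$ is càdlàg and has finite total variation on every $[a,b]\subset(0,\infty)$.
* **Uniform convergence** (Theorem 4.2). If $\mathcal A$ is a VC class with $\inf_{A\in\mathcal A}\pi(A)>0$, then $\sup_{A\in\mathcal A}|\zeta(A)-\zeta_n(A)|\to0$ almost surely.

The only proofs I know are those in [MM]. Both rest on a uniform strong law for $\sum_{k\le n}(\log L_k)\mathbf 1_A(U_k)$. That law is obtained from a quoted theorem on empirical processes, followed by reverse submartingale convergence and truncation. The Borel–Cantelli lemma and the root test then give uniform convergence. Bounded variation requires a further argument with the first hitting times of the cells of a partition.

### What is proved here

We assume only that, for some $p\in(0,1]$,
$$
\rho:=\mathbf EL_1^p<1,\qquad q:=\mathbf EQ_1^p<\infty, \tag{H}
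$$
and we put $\delta=1-\rho$. Condition (1) implies (H). Indeed, as $p\downarrow0$ the variables $(L_1^p-1)/p\le L_1-1$ decrease to $\log L_1$, so their means are eventually negative.

**Theorem A.** *Assume (H). Let $0<a<b$ and $\theta=1-\delta a/b$. Almost surely, $\zeta_n$ converges on $[a,b]$ both uniformly and in total variation. The limit $\zeta$ is càdlàg and has finite variation, and its increments are the sums of its jumps. Moreover,*
$$
\mathbf E\Big(\sup_{[a,b]}|\zeta-\zeta_n|+\operatorname{Var}_{[a,b]}(\zeta-\zeta_n)\Big)^p
\le q\sum_{k\ge n}(2k+3)^p(k+1)\,\theta^k. \tag{2}
$$

Here Var denotes total variation. Taking $[a,b]=[1/j,j]$ for $j=2,3,\dots$ gives the path regularity theorem of [MM].

For a nonempty class $\mathcal A$ of measurable sets, define its set of *traces* on $u=(u_1,\dots,u_m)\in X^m$ by
$$
T(u)=\{(\mathbf 1_A(u_1),\dots,\mathbf 1_A(u_m)):A\in\mathcal A\}\subset\{0,1\}^m .
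$$
The class has VC dimension at most $d$ if $T(u)\ne\{0,1\}^{d+1}$ for all $u\in X^{d+1}$.

A supremum over an uncountable class needs a measurability convention, which [MM] leaves implicit. One either takes the essential supremum or requires the class to be measurable. We prove the theorem under both conventions. Call $\mathcal A$ *measurable* if $\{u:v\in T(u)\}$ is measurable for the completion of $\pi^{\otimes m}$, for every $m$ and every $v\in\{0,1\}^m$. Countable classes are measurable. Section 5 shows that the standard convention of empirical process theory implies this condition, and that the statement is false with no convention at all.

**Theorem B.** *Assume (H). Let $\mathcal A$ have VC dimension at most $d$, and let $\alpha=\inf_{A\in\mathcal A}\pi(A)>0$. There are random variables $R_n$, decreasing to $0$ almost surely, with*
$$
\mathbf ER_n^p\le q\sum_{k\ge n}(2k+1)^d(1+\alpha\delta)^{-k}, \tag{3}
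$$
*for which the following hold.*

1. *If $\mathcal A$ is measurable, then almost surely $\zeta(A)$ exists for all $A\in\mathcal A$, and $\sup_{A\in\mathcal A}|\zeta(A)-\zeta_n(A)|\le R_n$ for all $n$.*
2. *With no measurability assumption, $\operatorname{ess\,sup}_{A\in\mathcal A}|\zeta(A)-\zeta_n(A)|\le R_n$. That is, for each $A\in\mathcal A$, almost surely $|\zeta(A)-\zeta_n(A)|\le R_n$ for all $n$.*

The main contribution is the proof. The weaker hypothesis (H), the convergence in variation, and the bounds (2) and (3) come with it.

Several ingredients have precedents. The Lipschitz bound on successive iterates is standard [DF]. Fractional moments and the binomial generating function appear in [MM, Proposition 4.6], where they give uniform $L^p$ convergence on intervals. The use of a second sample goes back to [VC]. Catoni [C] averages exponential weights over exchanges with such a sample, and Zhivotovskiy and Hanneke [ZH] use a related shifted symmetrization. Lemma 3 below belongs to this family, with weights chosen so that no concentration inequality is needed.

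## 2. The union bound

Let $\mathcal A$ be measurable. Put $T_n=T(U_1,\dots,U_n)$, write $|v|=\sum_kv_k$, and define
$$
Y_n=Q_{n+1}\max_{v\in T_n}\prod_{k=1}^nL_k^{v_k},\qquad
W_n=\mathbf E\sum_{v\in T_n}\rho^{|v|}.
$$

**Lemma 1.** *We have $|\zeta_{n+1}(A)-\zeta_n(A)|\le Y_n$ for all $A\in\mathcal A$, and $\mathbf EY_n^p\le qW_n$.*

*Proof.* The points $f_{n+1,A}(z_0)$ and $z_0$ are at distance at most $Q_{n+1}$. Applying $f_{1,A}\circ\cdots\circ f_{n,A}$ to both gives the first claim. For the second, bound the maximum by the sum:
$$
Y_n^p\le Q_{n+1}^p\sum_{v\in T_n}\prod_{k=1}^nL_k^{pv_k}.
$$
The variables $Q_{n+1},L_1,\dots,L_n$ and $T_n$ are independent, so the right side has mean $qW_n$. ∎

We will sum these estimates using
$$
\Big(\sum_k y_k\Big)^p\le\sum_k y_k^p\qquad(y_k\ge0,\ 0<p\le1). \tag{4}
$$

## 3. Proof of Theorem A

Take $\mathcal A=\{[0,x]:a\le x\le b\}$. Every trace in $T_n$ is attained at $x=a$ or at one of the points $U_1,\dots,U_n$ lying in $[a,b]$. Hence $\mathcal A$ is measurable and $|T_n|\le n+1$.

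Each $v\in T_n$ has $|v|\ge N$, where $N=\#\{k\le n:U_k\le a\}$ is binomial with parameters $n$ and $a/b$. Therefore
$$
W_n\le(n+1)\,\mathbf E\rho^N=(n+1)\theta^n. \tag{5}
$$

The difference $D_k=\zeta_{k+1}-\zeta_k$ is a càdlàg step function on $[a,b]$. It can jump only at $U_1,\dots,U_{k+1}$, and $|D_k|\le Y_k$. Thus
$$
\|D_k\|:=\sup_{[a,b]}|D_k|+\operatorname{Var}_{[a,b]}D_k\le(2k+3)Y_k .
$$
By Lemma 1, (4) and (5),
$$
\mathbf E\Big(\sum_{k\ge n}\|D_k\|\Big)^p\le q\sum_{k\ge n}(2k+3)^p(k+1)\theta^k<\infty .
$$
So $\sum_k\|D_k\|<\infty$ almost surely, and the series $\zeta=z_0+\sum_kD_k$ converges uniformly and in variation. Its sum is therefore càdlàg and of finite variation, and (2) holds.

Finally, the increment of each $D_k$ over $(x,y]$ is the sum of its jumps there. By uniform convergence, the jump of $\zeta$ at any point is the sum of the jumps of the $D_k$ at that point. The double series of all these jumps converges absolutely, so the increment of $\zeta$ is also the sum of its jumps. ∎

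The path regularity theorem thus needs no VC theory.

## 4. Proof of Theorem B

We need a replacement for (5). The first ingredient is the Sauer–Shelah bound [Sa, Sh, VC], whose usual proof we include.

**Lemma 2.** *If $T\subset\{0,1\}^m$ does not show all $2^{d+1}$ patterns on any $d+1$ coordinates, then $|T|\le(m+1)^d$.*

*Proof.* If $m=0$ or $d=0$, then $|T|\le1$. Otherwise, let $T'$ consist of the words of length $m-1$ with at least one extension in $T$, and let $T''$ consist of those with both extensions in $T$. Then $T'$ satisfies the hypothesis with $d$, and $T''$ satisfies it with $d-1$. By induction,
$$
|T|=|T'|+|T''|\le m^d+m^{d-1}\le(m+1)^d. \qquad ∎
$$

**Lemma 3.** *If $\mathcal A$ is measurable and $\pi(A)\ge\alpha$ for all $A\in\mathcal A$, then*
$$
(1+\alpha\delta)^n\,W_n\le\mathbf E|T_{2n}|.
$$

*Proof.* Write the elements of $T_{2n}$ as pairs $(v,w)$ of words of length $n$, and set
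$$
F=\sum_{(v,w)\in T_{2n}}\ \prod_{k=1}^n(1-\delta v_k)(1+\delta w_k).
$$
All terms are nonnegative. We bound $\mathbf EF$ from both sides.

Fix $U_1,\dots,U_n$, and for each $v\in T_n$ choose a set $A_v\in\mathcal A$ with trace $v$. These sets give distinct elements of $T_{2n}$, so
$$
F\ge\sum_{v\in T_n}\rho^{|v|}\prod_{k=1}^n\big(1+\delta\mathbf 1_{A_v}(U_{n+k})\big).
$$
The integral of $F$ over $U_{n+1},\dots,U_{2n}$ is therefore at least $(1+\alpha\delta)^n\sum_{v\in T_n}\rho^{|v|}$. This bound does not involve the chosen sets, and Fubini's theorem gives $\mathbf EF\ge(1+\alpha\delta)^nW_n$.

Exchanging $U_k$ with $U_{n+k}$ preserves the law of the sample, and it exchanges $v_k$ with $w_k$ in every trace. Averaging over all $2^n$ combinations of these exchanges gives
$$
\begin{aligned}
\mathbf EF&=\mathbf E\sum_{(v,w)\in T_{2n}}\prod_{k=1}^n
\frac{(1-\delta v_k)(1+\delta w_k)+(1-\delta w_k)(1+\delta v_k)}2\\
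&=\mathbf E\sum_{(v,w)\in T_{2n}}\prod_{k=1}^n(1-\delta^2v_kw_k)\ \le\ \mathbf E|T_{2n}|. \qquad ∎
\end{aligned}
$$

*Proof of Theorem B, part 1.* Lemmas 2 and 3 give
$$
W_k\le(2k+1)^d(1+\alpha\delta)^{-k}.
$$
Put $R_n=\sum_{k\ge n}Y_k$. Lemma 1 and (4) give (3). In particular $R_0<\infty$ almost surely. On that event $R_n\downarrow0$, and
$$
|\zeta_m(A)-\zeta_n(A)|\le R_n\qquad\text{for all } m\ge n \text{ and all } A\in\mathcal A.
$$
Hence all the limits exist, and we let $m\to\infty$. ∎

*Proof of part 2.* For each $n$ and each $v\in\{0,1\}^n$, consider the probability that some member of a countable subclass has trace $v$ on $(U_1,\dots,U_n)$. Its supremum over countable subclasses is attained, by the union of a maximizing sequence. Let $\mathcal A_0$ be the union of these maximizers, one for each pair $(n,v)$. It is countable, hence measurable.

Fix $A\in\mathcal A$. Adding $A$ to $\mathcal A_0$ increases none of these probabilities. So almost surely, for every $n$, the trace of $A$ on $(U_1,\dots,U_n)$ is the trace of a member of $\mathcal A_0$. On this event the proof of Lemma 1 gives $|\zeta_{n+1}(A)-\zeta_n(A)|\le Y_n$ for all $n$, with $Y_n$ defined from $\mathcal A_0$. Take $R_n$ from part 1 applied to $\mathcal A_0$. ∎

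## 5. Remarks on the statements

Nothing in this section is used in the proofs above.

**The rate in Theorem A.** The base $\theta$ cannot be lowered. Take $f_k(z)=\lambda z+1$ with $0<\lambda<1$, and $z_0=0$. Then $\zeta(a)-\zeta_n(a)\ge D_n(a)\ge0$ and $\mathbf ED_n(a)^p=(a/b)\theta^n$.

**The standard measurability condition implies ours.** The usual hypothesis for uniform laws of large numbers [VW, Definition 2.3.3] is that
$$
u\mapsto\sup_{A\in\mathcal A}\Big|\sum_{i=1}^me_i\mathbf 1_A(u_i)\Big|
$$
is measurable for the completion of $\pi^{\otimes m}$, for all $m$ and all $e\in\mathbb R^m$. Assume this, and let $\alpha>0$.

For $v\ne0$, take $e_i=1$ where $v_i=1$, and $e_i=-1/(2m)$ elsewhere. The supremum equals $|v|$ exactly when $v\in T(u)$, so this event is measurable.

For $v=0$, consider the section $\{y:(0,\dots,0,1)\in T(u,y)\}$. It is empty if $0\notin T(u)$. Otherwise it contains a member of $\mathcal A$, which has measure at least $\alpha$. By the previous case and Fubini's theorem, $\{u:0\in T(u)\}$ is measurable too.

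**Some convention is necessary.** For the uniform law of large numbers this is well known under the continuum hypothesis [DD, B]. A counterexample in ZFC to the corresponding learning theorem is given in [CFR]. The same phenomenon occurs here.

Let $X=\mathbb R/\mathbb Z$ with Lebesgue measure. Choose a maximal chain $\mathcal C$ of Borel null sets invariant under rational rotations, and let $E$ be its union.

We claim that $E$ has outer measure one. Otherwise $E$ lies in a Borel set of measure less than one. The intersection of the rational rotations of that set is invariant and contains $E$, and it is null by ergodicity. Adding one more rational orbit to it extends the chain, a contradiction.

Thus $B\cap E\mapsto\pi(B)$, for Borel $B$, defines a probability measure on $E$. We may therefore realize the i.i.d. uniform points $U_k$ with all their values in $E$. Let
$$
\mathcal A=\{(X\setminus N)\cup\{y\}:N\in\mathcal C,\ y\in X\}.
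$$
Its members are Borel sets of measure one. It has at most $(m+1)^2$ traces on $m$ points, so it is a VC class.

Take $f_k(z)=z/2+1$ and $z_0=0$. For each $n$, some $N\in\mathcal C$ contains $U_1,\dots,U_n$. The $U_k$ are almost surely distinct, and then $A=(X\setminus N)\cup\{U_{n+1}\}$ has $\zeta_n(A)=0$ and $\zeta_{n+1}(A)=1$. So $(\zeta_n)$ is almost surely not uniformly Cauchy on $\mathcal A$. Theorem 4.2 of [MM] must therefore be read with a measurability convention, as in Theorem B.
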